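\documentclass[aps,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\def\dd{{\rm d}}
\def\ee#1{{\rm e}^{#1}}
\def\tr{{\rm tr}}
\def\Op{{\rm Op}}
\def\eps{\epsilon}
\def\cA{{\cal A}}
\def\cB{{\cal B}}
\def\cD{{\cal D}}
\begin{document}

\title{An exact quantum Hamilton-Jacobi transformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A nearest-neighbour change of variables is constructed that carries the discretized phase space path integral, measure included, into the path integral of a vanishing Hamiltonian. For potentials with bounded second and higher derivatives, in any dimension, the result is an identity between integrands. It holds for all lattice paths and at finite $\hbar$, over a time interval independent of $\hbar$ and of the lattice spacing. For more general Hamiltonians it holds to all orders in $\hbar$. The associated quantum Hamilton-Jacobi equation is a closed equation for one real generating function, and has no term of order $\hbar$. It replaces an equation proposed by Periwal, which is shown to fail at that order for anharmonic potentials.
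\end{abstract}
\maketitle

Classical dynamics can be solved by a change of variables. Let $W(q,P,t)$ be a solution of the Hamilton-Jacobi equation
\begin{equation}
\partial_tW+H(q,\partial_qW,t)=0\ ,\qquad \det\partial_q\partial_PW\ne0\ .
\label{hj}
\end{equation}
The relations $p=\partial_qW$, $Q=\partial_PW$ then turn $p\,\dd q-H\dd t$ into $-Q\,\dd P+\dd W$. The Hamiltonian disappears, and the dynamics survives only in a boundary term.

This substitution cannot simply be repeated in the phase space path integral, whose paths are not differentiable~\cite{edwards}. Finite-difference versions of it preserve the discretized $\int p\,\dd q$, at the price of a Jacobian~\cite{swanson,periwal}. Periwal~\cite{periwal} expanded this Jacobian in the differences between neighbouring time slices, and concluded that the Hamiltonian is removed when the generating function obeys
\begin{equation}
\partial_t\Bigl(S+\frac{i\hbar}2\ln\det\partial_q\partial_PS\Bigr)+H(q,\partial_qS)=0\ .
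\label{old}
\end{equation}
His argument is formal, and was tested on the harmonic oscillator. Is there a change of variables that removes the Hamiltonian exactly, and if so, what equation does its generating function satisfy?

I first reduce this question to two equations that are local on the time lattice. They can be solved at finite $\hbar$, with no assumption on the regularity of paths, if the momenta $p$ and the new coordinates $Q$ are allowed complex shifts of order $\hbar$. The outcome is the identity in eq.~\ref{main}. A check on its Jacobian reproduces the harmonic oscillator, and shows why eq.~\ref{old} is wrong for other potentials. The solvability condition for one of the local equations is unitarity, which fixes the modulus of the boundary term as a universal functional of its phase, eq.~\ref{amp}. This leads to the quantum Hamilton-Jacobi equation, eq.~\ref{qhj}, and to its solution, eq.~\ref{series}.

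Until further notice $H=p^2/2+V(q)$, with $q\in\mathbb R^d$ and $V$ a smooth real function whose derivatives of order two and higher are bounded. Let $0<\hbar\le1$, $\tau=N\eps\le1$, and $T=\ee{-i\eps\hat p^2/2\hbar}\ee{-i\eps V(\hat q)/\hbar}$. The lattice path integral is
\begin{equation}
(2\pi\hbar)^{d/2}\langle q''|T^N|p'\rangle=\int\prod_{n=1}^N\frac{\dd p_n\dd q_n}{(2\pi\hbar)^d}\,\ee{i(A_N+p'q_1)/\hbar}\ ,\qquad
A_N=\sum_{n=1}^N\bigl[p_n(q_{n+1}-q_n)-\eps H(q_n,p_n)\bigr]\ ,
\label{lattice}
\end{equation}
with $q_{N+1}=q''$. Let $\cB$ be the space of smooth functions bounded together with all their derivatives, and $\|\cdot\|_m$ the $C^m$ norm. All bounds are understood to be uniform in $\hbar$, $\eps$ and $n$. In the construction below, $f=O(\tau)$ means $\|f\|_m\le C_m\tau$ for every $m$. Integrals are oscillatory integrals.

Take real $(q_n,P_n)$ as independent variables, with $P_0=p'$. We seek functions $p_n(q_{n+1},q_n,P_n)$ and $Q_n(q_n,P_n,P_{n-1})$, and kernels $\psi_n(q,P)$ with $\psi_0=\ee{iqP/\hbar}$, such that
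\begin{align}
\ee{i[p_n(q_{n+1}-q_n)-\eps H(q_n,p_n)]/\hbar}\det\frac{\partial p_n}{\partial P_n}&=\psi_n(q_{n+1},P_n)\,\bar\psi_{n-1}(q_n,P_n)\ ,\label{loca}\\
\ee{-iQ_n(P_n-P_{n-1})/\hbar}\det\frac{\partial Q_n}{\partial q_n}&=\bar\psi_{n-1}(q_n,P_n)\,\psi_{n-1}(q_n,P_{n-1})\ .\label{locb}
\end{align}
Since $p_n$ involves no $P$ other than $P_n$, and $Q_n$ no $q$ other than $q_n$, the full Jacobians are the products over $n$ of the determinants shown. Now $\psi_0(q_1,P_0)$ times the product of the right sides of eq.~\ref{loca} equals $\psi_N(q'',P_N)$ times the product of the right sides of eq.~\ref{locb}. Hence
\begin{equation}
\ee{i(A_N+p'q_1)/\hbar}\prod_{n=1}^N\dd p_n\dd q_n=\psi_N(q'',P_N)\,\exp\Bigl(-\frac i\hbar\sum_{n=1}^NQ_n(P_n-P_{n-1})\Bigr)\prod_{n=1}^N\dd P_n\dd Q_n\ .
\label{main}
\end{equation}
The right side is the integrand for a vanishing Hamiltonian, multiplied by a boundary term. It remains to solve eqs.~\ref{loca} and \ref{locb}.

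Consider the phases first. The operator $T^n$ is the evolution up to time $s=2n\eps$ for a Hamiltonian $h(s)$ that alternates between $V(q)$ and $p^2/2$ on intervals of length $\eps$. By Gronwall's inequality, the derivative of the classical flow of $h$ is $1+O(\tau)$ for $s\le2\tau$. For small $\tau$, eq.~\ref{hj} with Hamiltonian $h$ and initial value $qP$ therefore has a global solution $W(s)$, and the Hessian of $W-qP$ is $O(\tau)$. Put $W_n=W(2n\eps)$ and $\psi_n=a_n\ee{iW_n/\hbar}$. The phases in eq.~\ref{locb} are matched by
\begin{equation}
\tilde Q_n=\int_0^1\dd\lambda\ \partial_PW_{n-1}\bigl(q_n,P_n+\lambda(P_{n-1}-P_n)\bigr)\ ,\qquad \partial\tilde Q_n/\partial q_n=1+O(\tau)\ .
\label{Qt}
\end{equation}
For $d=1$ this is the difference quotient used in \cite{periwal}.

For eq.~\ref{loca}, write $x=q_n$, $\Delta=q_{n+1}-q_n$, $P=P_n$, and define
\[
\pi=\partial_q(W_{n-1}-\eps V)(x,P)\ ,\qquad y=x+\eps\pi\ ,\qquad u=q_{n+1}-y\ .
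\]
Thus $u$ is the deviation from the classical step. The method of characteristics gives $W_n(y,P)=W_{n-1}(x,P)-\eps V(x)+\eps\pi^2/2$ and $\partial_qW_n(y,P)=\pi$. Taylor's formula then yields
\[
W_n(q_{n+1},P)-W_{n-1}(x,P)=\pi\Delta-\eps H(x,\pi)+g\ ,\qquad g=u\cdot B_0u\ ,\qquad B_0=\int_0^1\dd\lambda\,(1-\lambda)\,\partial_q^2W_n(y+\lambda u,P)\ .
\]
Differentiating $g=W_n(y+u,P)-W_n(y,P)-u\cdot\partial_qW_n(y,P)$ shows that its first derivatives in $(x,u,P)$ are $\langle u\rangle O(\tau)$, where $\langle u\rangle=(1+u^2)^{1/2}$. The symmetric matrix $B=(B_0+g\,{\bf 1})/(1+u^2)$ consequently satisfies $u\cdot Bu=g$, $B=O(\tau)$, and $\langle u\rangle\partial B=O(\tau)$. Set
\begin{equation}
\tilde p_n=\pi+w\ ,\qquad w=2(1+R)^{-1}Bu\ ,\qquad R=(1-2\eps B)^{1/2}\ .
\label{pt}
\end{equation}
Then $\eps w=(1-R)u$, so $w\cdot(u-\eps w/2)=g$. This is the required equality of phases,
\begin{equation}
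\tilde p_n\Delta-\eps H(x,\tilde p_n)=W_n(q_{n+1},P)-W_{n-1}(x,P)\ .
\label{phase}
\end{equation}
The bounds on $B$ give $\partial w=O(\tau)$, and so $\partial\tilde p_n/\partial P=1+O(\tau)$ at fixed $x,\Delta$. For small $\tau$ the maps $P_n\mapsto\tilde p_n$ and $q_n\mapsto\tilde Q_n$ are global diffeomorphisms. Their derivatives, and those of their inverses, are bounded in all variables.

The amplitudes must now be matched, and both equations pose the same problem. Let $\phi(\Delta,k)=k\Delta-\eps k^2/2$ and $v=\partial_k\phi=\Delta-\eps k$. On functions of $(x,v,k)$, the $k$ derivative at fixed $\Delta$ is $\cD=\partial_k-\eps\partial_v$. The shift $k\to k+\hbar Y$ multiplies $\ee{i\phi/\hbar}\dd k$ by
\begin{equation}
\Phi(Y)=\ee{i(v\cdot Y-\eps\hbar Y^2/2)}\det(1+\hbar\cD Y)\ .
\label{Phi}
\end{equation}
We take $Y$ complex, with components in $\cB_1=\langle v\rangle^{-1}\cB$. For $b\in\cB$ let $K_b(x,\Delta)=(2\pi\hbar)^{-d}\int\dd k\,b\,\ee{i\phi/\hbar}$.

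{\it Lemma. If $b=\Phi(Y)$, then $K_b=K_1$. Conversely, there are $m$ and $\delta>0$, depending only on $d$, with the following property. If $K_b=K_1$ and $\|b-1\|_m<\delta$, then $b=\Phi(Y)$ for some $Y\in\cB_1$ with $|\cD Y|<1/4$. Each norm of $\langle v\rangle Y$ is bounded in terms of a norm of $b$, uniformly for $0<\hbar\le1$ and $0\le\eps\le1$.}

To see this, introduce $E=\exp i\hbar(\partial_v\cdot\partial_k-\eps\partial_v^2/2)$, that is,
\begin{equation}
(Ef)(x,v,k)=\int\frac{\dd z\,\dd\eta}{(2\pi\hbar)^d}\,\ee{iz\eta/\hbar}f(x,v+z-\eps\eta/2,k+\eta)\ .
\label{gauss}
\end{equation}
Rescaling $z,\eta$ by $\sqrt\hbar$ and integrating by parts gives $\|E^{\pm1}f\|_m\le C_m\|f\|_{m+r}$, with $r$ fixed. The Fourier transform of $K_b$ in $\Delta$ is $\ee{-i\eps k^2/2\hbar}\sigma b$, where $\sigma b=(Eb)|_{v=0}$. So $K_b=K_1$ means $\sigma b=1$. From $Ev=(v+i\hbar\cD)E$ we learn that $E^{\pm1}$ preserve $\cB_1$, and that
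\[
E\Lambda=ivE\ ,\qquad\Lambda\equiv iv+\hbar\cD\ .
\]
In particular $\sigma(\Lambda\cdot X)=0$ for $X\in\cB_1$. Next define
\[
\Gamma f=\frac1{1+v^2}\Bigl[v\,(f-f|_{v=0})+\int_0^1\dd\lambda\,(\partial_vf)(x,\lambda v,k)\Bigr]\ ,\qquad G=-iE^{-1}\Gamma E\ .
\]
Then $G$ maps $\cB$ to $\cB_1$ with a fixed loss of derivatives. Since $v\cdot\Gamma f=f-f|_{v=0}$, it satisfies $\Lambda\cdot Gf=f-\sigma f$.

The cofactor matrix of a gradient is divergence free. The variation of eq.~\ref{Phi} is therefore
\begin{equation}
\Phi'(Y)\dot Y=\Lambda\cdot\bigl(M(Y)\dot Y\bigr)\ ,\qquad M(Y)=\ee{i(v\cdot Y-\eps\hbar Y^2/2)}\,{\rm adj}(1+\hbar\cD Y)\ .
\label{lin}
\end{equation}
Integrating along the segment from $0$ to $Y$ gives $\sigma\Phi(Y)=1$, which is the first assertion. Thus $\Phi-1$ maps $\cB_1$ into $\ker\sigma$, and on the set $|\cD Y|<1/4$ its derivative has the right inverse $M(Y)^{-1}G$.

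We can now apply the Nash-Moser theorem (\cite{hamilton}, Part III, Theorem 1.1.3): a smooth tame map between tame Fr\'echet spaces, whose derivative has a smooth tame family of right inverses, has a smooth tame local right inverse. Here $\cB$ is tame by the Littlewood-Paley decomposition, $\cB_1$ is isomorphic to $\cB$, and $\ker\sigma$ is the image of the tame projection $1-\sigma$. The maps $\Phi$ and $M^{-1}G$ are smooth and tame, being built from tame linear maps, products and pointwise analytic functions. To obtain uniform constants, apply the theorem to families indexed by $(\hbar,\eps)$, with a supremum over the index in every norm. This proves the lemma. When $d=1$ and $\eps=0$ the solution is elementary: $Y=(iv)^{-1}\ln[1+ivG(b-1)]$.

To use the lemma, put
\begin{equation}
p_n=\tilde p_n+\hbar Y_n\ ,\qquad Q_n=\tilde Q_n+\hbar Z_n\ ,\qquad Y_n,Z_n\in\cB_1\ .
\label{subst}
\end{equation}
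Take $k=\tilde p_n$ in eq.~\ref{loca}. In eq.~\ref{locb} take $k=\tilde Q_n$, $x=P_n$, $\Delta=P_{n-1}-P_n$, and set $\eps=0$ in the lemma. The two equations become
\begin{equation}
\Phi(Y_n)=\frac{a_n(q_{n+1},P_n)\,\bar a_{n-1}(q_n,P_n)}{\det\partial\tilde p_n/\partial P_n}\ ,\qquad
\Phi(Z_n)=\frac{\bar a_{n-1}(q_n,P_n)\,a_{n-1}(q_n,P_{n-1})}{\det\partial\tilde Q_n/\partial q_n}\ .
\label{bs}
\end{equation}
Let $U_n$ be the operator with $\langle q|U_n|P\rangle=(2\pi\hbar)^{-d/2}\psi_n$. Change the integration variable in $K_b$ back to $P_n$ in the first case, and to $q_n$ in the second. The conditions $K_b=K_1$ then read
\begin{equation}
U_nU_{n-1}^\dagger=T\ ,\qquad U_{n-1}^\dagger U_{n-1}=1\ .
\label{cond}
\end{equation}
As $U_0=1$, they hold for all $n$ precisely when $U_n=T^n$.

The lemma also requires the right sides of eq.~\ref{bs} to be close to 1, so we need $a_n=1+O(\tau)$ when $U_n=T^n$. Estimates of this type are known~\cite{fujiwara}, but I include a proof because uniformity in $N$ is essential. Let $I_s(a)$ have kernel $(2\pi\hbar)^{-d/2}a\,\ee{iW(s)/\hbar}$, and write $F=I_s(1)$ and $\Op(c)=I_0(c)$. By the theorems of Calder\'on-Vaillancourt and Beals (\cite{zworski}, Theorems 4.23 and 8.3), an operator is $\Op(c)$ with $c\in\cB$ if and only if its $m$-fold commutators with $\hat q,\hat p$ have norms at most $C_m\hbar^m$ for all $m\ge0$. Each set of bounds controls the other linearly.

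The change of variables in eq.~\ref{Qt}, followed by eq.~\ref{gauss}, shows that $F^\dagger I_s(a)\in\Op(\cB)$ for $a\in\cB$, and that $F^\dagger F=1+\Op(O(\tau))$. Exchanging the roles of $q$ and $P$ gives the same estimate for $FF^\dagger$, so $F$ is invertible for small $\tau$. By eq.~\ref{hj}, $(i\hbar\partial_s-\hat h)F=\hbar I_s(f)$, where $f=\frac i2\nabla^2W$ on the kinetic intervals and $f=0$ on the others, with $\nabla^2$ the Laplacian in $q$. The evolution operator of $\hat h$ is therefore $FC$, where
\[
\partial_sC=iLC\ ,\qquad C(0)=1\ ,\qquad L=(F^\dagger F)^{-1}F^\dagger I_s(f)\ .
\]
The commutator criterion shows that $L\in\Op(\cB)$. Gronwall's inequality, applied inductively to the commutators of $C$, gives $C=\Op(c)$ with $c=1+O(\tau)$. Finally $FC=I_s(a)$, with
\[
a(q,P)=\int\frac{\dd z\,\dd\eta}{(2\pi\hbar)^d}\,\ee{-iz\eta/\hbar}\,c\Bigl(z+\int_0^1\dd\lambda\,\partial_PW(q,P+\lambda\eta),\,P\Bigr)\ .
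\]
This is $1+O(\tau)$, by the estimate that follows eq.~\ref{gauss}. We have proved:

{\it Theorem 1. There is a $\tau_0>0$, depending only on $d$ and $V$, such that the following holds for every $N$, every $\eps$ with $N\eps\le\tau_0$, and every $\hbar\in(0,1]$. Eqs.~\ref{loca} and \ref{locb}, with $a_n\in\cB$, have global solutions of the form of eq.~\ref{subst} if and only if $\psi_n=T^n\psi_0$. For this choice eq.~\ref{main} holds at every lattice path, and $Y_n,Z_n$ can be taken bounded with all their derivatives, uniformly in $n$, $N$ and $\hbar$.}

The matrices $\partial p_n/\partial P_n$ and $\partial Q_n/\partial q_n$ lie within $1/2$ of the identity. The substitution is thus a bijection between two contours, each a graph over the real lattice phase space with imaginary part of order $\hbar$. By the first part of the lemma, passing to these contours does not change the integrals. The potential need not be analytic, since $q_n$ stays real.

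The complex shift cannot be avoided in general. Suppose that $d=1$, that $Q_n$ is real, and that $S$ is the phase of $\psi_{n-1}$. The phase and modulus of eq.~\ref{locb} then force $f=\partial_qS(q,\cdot)$ to obey $(f(P)-f(P'))^2=f'(P)f'(P')(P-P')^2$. Hence $\partial_qS$ must be fractional linear in $P$.

As a check, let us evaluate the Jacobian $J=\prod_n\det(\partial p_n/\partial P_n)/\det(\partial Q_n/\partial q_n)$ at $\hbar=0$ on the classical lattice path, where $u=0$ and $P_n=p'$. Put $D_n=\det\partial_q\partial_PW_n$. Eq.~\ref{pt} gives $\partial_P\tilde p_n=R\,\partial_P\pi$. Differentiating $\partial_qW_n(x+\eps\pi,P)=\pi$ in $P$ gives $\det R^2=D_n(q_{n+1},p')/D_{n-1}(q_n,p')$. Since $\det\partial_P\pi=\det\partial_q\tilde Q_n=D_{n-1}$,
\begin{equation}
J=\prod_{n=1}^N\Bigl[\frac{D_n(q_{n+1},p')}{D_{n-1}(q_n,p')}\Bigr]^{1/2}=\sqrt{D_N(q'',p')}\ .
\label{jac}
\end{equation}
For the oscillator, $d=1$ and $V=q^2/2$, the quantities $B$, $R$ and $D_n$ are constants. Eq.~\ref{bs} is then solved by $Y_n=Z_n=0$ and $a_n=\sqrt{D_n}$, and eq.~\ref{jac} is exact on all paths. Its limit is $\sqrt{\sec\tau}$, as in \cite{periwal}.

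In general, however, the logarithm of eq.~\ref{jac} tends to the integral of the {\it total} derivative $\frac12\,\dd\ln D/\dd t$, where $D=\det\partial_q\partial_PW$ and $W$ now solves eq.~\ref{hj} for $H$. In \cite{periwal} the transition amplitude is $\ee{iS/\hbar}$ with $S$ a solution of eq.~\ref{old}, and its leading prefactor is $\exp\frac12\int\dd t\,\partial_t\ln D$, with the {\it partial} derivative. For $d=1$ and small $t$, $W=qP-tH(q,P)+t^2PV'/2+\dots$, so $D=1+t^2V''/2+\dots$. As $\hbar\to0$, the ratio of that amplitude to the true one tends to
\begin{equation}
\exp\Bigl(-\frac12\int_0^t\dd t'\,\dot q\,\partial_q\ln D\Bigr)=1-\frac{t^3}{12}\,P\,V'''(q)+\dots\ .
\label{ratio}
\end{equation}
Eq.~\ref{old} therefore fails at first order in $\hbar$ for every one-dimensional potential that is not quadratic.

To find the correct equation, return to the second condition in eq.~\ref{cond}, which does not involve $H$. Write $\psi=\cA\,\ee{iS/\hbar}$, with $\cA>0$ and $S$ real, and let $U$ be the corresponding operator. From here on let $D=\det\gamma$, with $\gamma=\partial_q\partial_PS$, and assume $D>0$. Define
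\[
\theta=\int_{-1/2}^{1/2}\dd\lambda\ \partial_PS(q,P+\lambda\Delta)\ ,\qquad
b(P,\Delta,\theta)=\frac{\cA(q,P+\Delta/2)\,\cA(q,P-\Delta/2)}{\det\partial_q\theta}\ .
\]
The matrix element of $U^\dagger U$ between the momenta $P\mp\Delta/2$ is $(2\pi\hbar)^{-d}\int\dd\theta\,b\,\ee{i\theta\Delta/\hbar}$. Its Weyl symbol is thus $\exp(i\hbar\partial_\Delta\cdot\partial_\theta)\,b$ at $\Delta=0$. Because $b$ is even in $\Delta$, unitarity reduces to a single {\it real} equation,
\begin{equation}
\cos(\hbar\,\partial_\Delta\cdot\partial_\theta)\,b\,\big|_{\Delta=0}=1\ .
\label{cos}
\end{equation}

We solve this as a formal series in $\hbar$. At lowest order $\cA^2=D$. At each higher order the new coefficient of $\cA$ appears undifferentiated, multiplied by $2/\sqrt D$, and is determined by the earlier ones. There is consequently a unique solution $\cA[S]$. It is even in $\hbar$, and its coefficients are universal local expressions in $\gamma$. For $\cA=\sqrt D$ one has $\ln b=\frac1{24}\beta_{jl}\Delta_j\Delta_l+\dots$, with $\beta_{jl}=3\partial_{P_j}\partial_{P_l}\ln D-\tr(\gamma^{-1}\partial_{P_j}\partial_{P_l}\gamma)$. It follows that
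\begin{equation}
\cA[S]=\sqrt D\,\bigl(1+\hbar^2\alpha[S]+O(\hbar^4)\bigr)\ ,\qquad\alpha[S]=\frac1{48}\,\partial_{Q_j}\partial_{Q_l}\beta_{jl}\ ,
\label{amp}
\end{equation}
where $\partial_Q$ differentiates with respect to $Q=\partial_PS$ at fixed $P$. For $d=1$, $\alpha=\frac1{24}(D^{-1}\partial_q\partial_P)^2\ln D$. This functional respects the group law to all orders. Indeed, a product of two such operators is unitary, so wherever it has a generating function, uniqueness makes its modulus equal to $\cA$ of its phase.

Now let $\hat H$ be the Weyl quantization of {\it any} smooth real $H(q,p,t)$, and let $S=S_0+\hbar^2S_2+\dots$ be a real formal series. Define a formal series $\rho$ by $(i\hbar\partial_t-\hat H)\psi=\rho\psi$, with $\psi=\cA[S]\ee{iS/\hbar}$, and let $U_\rho$ be the operator corresponding to $\rho\psi$. Every coefficient that occurs depends on finitely many derivatives at one point. We may therefore truncate the series and insert cutoffs, so that all the operators are well defined. Since $\hat H$ is symmetric and eq.~\ref{cos} holds at each time,
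\[
0=i\hbar\,\partial_t(U^\dagger U)=U^\dagger U_\rho-U_\rho^\dagger U\ .
\]
If $\hbar^m\rho_m$ is the first nonzero term of $\rho$, the symbol of the right side begins with $\hbar^m(\rho_m-\bar\rho_m)$. So $\rho_m$ is real, and ${\rm Re}\,\rho=0$ already implies $\rho=0$. Moreover ${\rm Re}\,\rho=-\partial_tS-{\rm Re}(\hat H\psi/\psi)$, because $\cA[S]$ is real. This proves:

{\it Theorem 2. To all orders in $\hbar$, the unitary kernel $\cA[S]\ee{iS/\hbar}$ solves the Schr\"odinger equation, and so maps $\hat H$ to zero, if and only if}
\begin{equation}
\partial_tS+{\rm Re}\,\frac{\hat H\,\bigl(\cA[S]\ee{iS/\hbar}\bigr)}{\cA[S]\ee{iS/\hbar}}=0\ .
\label{qhj}
\end{equation}

Eq.~\ref{qhj} is a closed equation for the real function $S$. Changing the sign of $\hbar$ conjugates the quotient, so the equation is even in $\hbar$, and its lowest order is eq.~\ref{hj}. For $H=p^2/2+V$ it reads
\begin{equation}
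\partial_tS+\frac12(\partial_qS)^2+V=\frac{\hbar^2}2\,\frac{\nabla^2\cA[S]}{\cA[S]}\ .
\label{qhjV}
\end{equation}

The solution of eq.~\ref{qhj} with initial value $qP$ is unique, and can be found by quadratures. The leading term is $S_0=W$. The equation at order $\hbar^{2m}$ gives the derivative of $S_{2m}$ along the classical trajectories, $\dd/\dd t=\partial_t+\partial_pH(q,\partial_qW,t)\cdot\partial_q$, in terms of lower orders. With $\gamma_0=\partial_q\partial_PW$ and $D_0=\det\gamma_0$, eq.~\ref{qhjV} gives
\begin{equation}
\frac{\dd S_2}{\dd t}=\frac{\nabla^2\sqrt{D_0}}{2\sqrt{D_0}}\ ,\qquad
\frac{\dd S_4}{\dd t}=-\frac12(\partial_qS_2)^2+\frac1{2D_0}\,\partial_q\cdot\Bigl(D_0\,\partial_q\bigl[\alpha[W]+\tfrac12\tr(\gamma_0^{-1}\partial_q\partial_PS_2)\bigr]\Bigr)\ ,\quad\dots
\label{series}
\end{equation}

Under the hypotheses of Theorem 1, this series is the asymptotic expansion of the phase of the boundary term in eq.~\ref{main}, in the continuum limit. As $N\to\infty$ at fixed $\tau$, the Trotter formula and the uniform bound on $a_N$ give $\psi_N\to a\,\ee{iW/\hbar}$ locally uniformly, with $a=1+O(\tau)$. The Schr\"odinger equation for the limit is
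\[
\bigl(\partial_t+\partial_qW\cdot\partial_q+\tfrac12\nabla^2W\bigr)a=\tfrac{i\hbar}2\nabla^2a\ .
\]
Since $a$ is bounded in $\cB$, iterating this equation $m$ times along characteristics leaves a remainder in $\hbar^m\cB$. The formal solution is unique, so Theorem 2 identifies the expansion of $S=W+\hbar\arg a$ with eq.~\ref{series}, and that of $|a|$ with $\cA[S]$. Also $\partial_q\partial_PS=1+O(\tau)$. For small $\tau$ and each finite $\hbar\le1$, $S$ therefore generates a real, global canonical transformation.

How far can the hypotheses of Theorem 1 be relaxed? If a formal series in $\hbar$ suffices, $H(q,p)$ may be any smooth real function with bounded second and higher derivatives. We restrict to bounded $u$, and take $\tau$ small independently of $N$. The lattice evolution need no longer be unitary, so replace $\bar a_{n-1}$ in eq.~\ref{bs} by an independent amplitude $c_{n-1}$. The derivation of eq.~\ref{main} is unaffected. The classical step is now
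\[
\pi+\eps\partial_qH(x,\pi)=\partial_qW_{n-1}(x,P)\ ,\qquad y=x+\eps\partial_pH(x,\pi)\ ,\qquad W_n(y,P)=W_{n-1}(x,P)+\pi(y-x)-\eps H(x,\pi)\ .
\]
Eq.~\ref{phase} is solved by $\tilde p_n=\pi+Xu$, where the symmetric matrix $X$ is the small solution of
\[
X=B_0+\eps X\Bigl[\int_0^1\dd\lambda\,(1-\lambda)\,\partial_p^2H(x,\pi+\lambda Xu)\Bigr]X\ ,
\]
which exists by the contraction principle. Then $v=\Delta-\eps\partial_pH(x,\tilde p_n)$ is an invertible matrix times $u$. At order $\hbar^m$, the logarithm of eq.~\ref{loca} equates $iv\cdot Y_n^{(m)}$ to the $m$th coefficient of $\ln a_n(q_{n+1},P)$ plus known terms. Exactly one choice of this coefficient makes the sum vanish at $u=0$, and Taylor's formula then supplies $Y_n^{(m)}$. In the same way eq.~\ref{locb} determines $c_{n-1}$ from $a_{n-1}$, and supplies $Z_n$. Induction on $n$ and $m$ gives eq.~\ref{main} to all orders.

The restriction to short times has a classical origin, since a single generating function cannot be continued through a caustic. For longer times Theorem 1 can be applied to successive blocks of length at most $\tau_0$. This removes the Hamiltonian except for a kernel at each junction, and the number of junctions stays bounded as $N\to\infty$. I have not treated potentials of faster than quadratic growth at finite $\hbar$.

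Unlike Theorem 1, Theorem 2 is a statement about asymptotic series, and there is an obstruction to defining $\cA[S]$ for all phases at finite $\hbar$. Linearizing eq.~\ref{cos} about $S=qP$, $\cA=1$ gives
\[
\cos\Bigl(\frac\hbar2\,\partial_q\cdot\partial_P\Bigr)\,\delta\cA=\frac1\hbar\,\sin\Bigl(\frac\hbar2\,\partial_q\cdot\partial_P\Bigr)\,\delta S\ .
\]
For $\delta S=\cos(kq+lP)$ with $\cos(\hbar k\cdot l/2)=0$, the operator on the left annihilates $\delta S$ and the one on the right does not. There is then no solution $\delta\cA\in\cB$.

I close with the relation to earlier work. The programme, and the use of nearest-neighbour substitutions, come from \cite{swanson,periwal}. There, and in \cite{blasone}, the anomaly is obtained by expanding in differences between neighbouring slices. Eq.~\ref{main} needs no such expansion. Eq.~\ref{Qt} is Kuranishi's substitution, and eq.~\ref{pt} is a global, uniform instance of the equivalence of phase functions~\cite{hormander}. The linear part of the lemma is adapted from the negligible amplitudes of Berman, Berndtsson and Sj\"ostrand~\cite{bbs}, whose recursion for the Bergman kernel is also the model for eq.~\ref{cos}. The nonlinear part is a complex, oscillatory counterpart of the prescribed Jacobian problem~\cite{moser}. Trivializing maps exist for positive lattice measures~\cite{luscher}. Their complex analogues for real time were proposed by Lawrence and Yamauchi~\cite{lawrence}, who gave perturbative constructions and a conjectural existence argument. Their target is a positive Gaussian, whereas the target here is oscillatory, so Theorem 1 does not settle their problem.

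The quantum Hamilton-Jacobi equations of Kim and Lee and of Roncadelli and Schulman~\cite{kimlee} are exact. In their c-number form they are the Schr\"odinger equation for $\ee{iS/\hbar}$ with $S$ complex, and they involve no change of path integral variables. The factor $\sqrt D$ is due to Van Vleck~\cite{vanvleck}. Cattaneo, Mnev and Wernli~\cite{cmw} observe that it gives unitarity only to leading order, and that corrections obtained from an auxiliary Hamiltonian are not unique. Eq.~\ref{cos} shows that the correction is unique once it is required to be real. Eq.~\ref{qhjV} has the form found by Madelung and Bohm~\cite{bohm}, but their amplitude is a second unknown with its own continuity equation. Here it is a fixed functional of $S$, and the continuity equation is a consequence.

Finally, the equation of Faraggi and Matone~\cite{faraggi}, regarded in \cite{periwal} as unrelated, follows from eq.~\ref{qhjV} by separation of variables. Take $d=1$ and $S=s(q,P)-Pt$. Adding a function of $P$ to $S$ does not affect unitarity, so $\cA[S]$ is independent of $t$. The continuity equation then gives $\cA^2\propto1/\partial_qs$. Eq.~\ref{qhjV} becomes $\frac12(\partial_qs)^2+V-P+\frac{\hbar^2}4\{s,q\}=0$, where $\{s,q\}$ is the Schwarzian derivative, and this is their equation.

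\end{document}
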